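\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Fl}{\overline{\mathbf{F}}_{\ell}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\Zl}{\overline{\mathbf{Z}}_{\ell}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}

\title{Lifting modulo $\ell$ distinction without types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

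\begin{abstract}
    Fix a non-archimedean local field $F$, of arbitrary characteristic, and a prime $\ell$ other than its residual characteristic. Cui, Lanard and Lu proved that a supercuspidal $\Fl$-representation of $\GL_n(F)$ with a non-zero linear form invariant under a closed subgroup $H$ has a supercuspidal $\Ql$-lift with the same property. We give a short proof of this theorem which uses neither types nor projective envelopes. We show that the idempotent of the Hecke algebra which cuts out the lifts takes integral values, by letting it act on functions on a compact quotient of the group. The theorem follows by applying this idempotent to one function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G=\GL_n(F)$, where $F$ is a non-archimedean local field whose residue field has characteristic $p$, and let $H$ be a closed subgroup of $G$. One calls a smooth representation of $G$ \emph{$H$-distinguished} when some non-zero linear form on it is invariant under $H$. For complex coefficients, deciding which representations are distinguished is one of the basic questions of the relative Langlands program.

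\bigskip

The same question makes sense for the $\Fl$-representations studied by Vign\'eras \cite{Vig96}, where $\ell\neq p$ is a prime. One way to approach it is to lift to characteristic zero. For $p$ odd, S\'echerre \cite[Thm.~10.11]{Sec19} constructed distinguished lifts of supercuspidal representations when $H$ is the fixed group of a Galois involution, and Zou \cite{Zou22} did so for unitary groups. Cui, Lanard and Lu \cite[Thm.~3.4]{CLL24} then removed all conditions on $H$ and $p$. For recent work on such lifts, see \cite{KMS25,KMS26,LL26}.

\bigskip

The purpose of this paper is to give a simpler proof of the theorem of Cui, Lanard and Lu.

\subsection{Distinguished lifts of supercuspidal representations}

By a \emph{$\Ql$-lift} of an irreducible $\Fl$-representation $\pi$ we mean an irreducible $\Ql$-representation which has a stable $\Zl$-lattice with reduction $\pi$.

\begin{thm}[Theorem \ref{thmLift}]
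    \label{thmIntro}
    For any closed subgroup $H$ of $\GL_n(F)$, every $H$-distinguished supercuspidal $\Fl$-representation of $\GL_n(F)$ has a $\Ql$-lift which is supercuspidal and $H$-distinguished.
\end{thm}

\begin{rem}
    As in \cite{CLL24}, the characteristic of $F$ is arbitrary, and either $p$ or $\ell$ may be equal to $2$.
\end{rem}

The proof in \cite{CLL24} writes $\pi$ as compactly induced from an extended maximal simple type, and moves the linear form to this type by the Mackey formula. It then builds a projective envelope of the type, lifts it to $\Zl$, and determines its generic fibre using the structure of simple types and the modular representation theory of finite general linear groups. None of these steps is needed below.

\subsection{The idempotent of the lifts}

Some power $\varpi^m$ of a uniformizer acts trivially on $\pi$, so we may work with the group $\GG=G/\varpi^{m\mathbf{Z}}$, whose center is compact. Let $K$ be a principal congruence subgroup with $\pi^K\neq 0$. Each cuspidal $\Ql$-representation $\rho$ of $\GG$ is cut out by an idempotent $e_\rho$ of the Hecke algebra of $(\GG,K)$, which may have $\ell$ in its denominators. These denominators cancel when we sum over the lifts of $\pi$.

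\begin{prop}[Proposition \ref{propIdem}]
    \label{propIntro}
    Suppose that $\pi$ is supercuspidal, and let $e$ be the sum of the $e_\rho$ over the $\Ql$-lifts $\rho$ of $\pi$ which factor through $\GG$. Then $e$ takes its values in $\Zl$, and its reduction acts as the identity on $\pi^K$.
\end{prop}

Theorem \ref{thmIntro} follows in a few lines. An invariant linear form on $\pi$ gives a non-zero $\Fl$-valued function on $H\backslash G$. We lift its values to $\Zl$ in any way and apply $e$. The result is non-zero because its reduction is non-zero, so one of the lifts of $\pi$ occurs among the functions on $H\backslash G$.

To prove Proposition \ref{propIntro}, we let $e$ act on the functions on $\Gamma\backslash\GG/K$, for a discrete cocompact subgroup $\Gamma$. This space is finite dimensional, and linear algebra shows that $e$ acts on it as a limit of powers of an integral Hecke operator. If $\Gamma$ is small enough, every value of $e$ appears as an entry of the matrix of this action.

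\bigskip

Proposition \ref{propIntro} is the analogue of the integrality of block idempotents for finite groups. The statement can also be extracted from Helm's block decomposition \cite{Hel16}, which rests on type theory. The contribution of this paper is the direct proof, and the tools in it are borrowed. Poincar\'e series are the usual way to globalize a cuspidal representation (see \cite[Appendice~1]{Hen84}). Discrete cocompact subgroups have been applied to modular representations and integral structures by Dat \cite{Dat05} and by Herzig, Kozio\l{} and Vign\'eras \cite{HKV20}. The limit of powers is the device behind Hida's ordinary projector \cite[\S7.2]{Hid93}. Finally, lifting a function value by value is the counterpart of the step in \cite{CLL24} where an induced representation over $\Zl$ is mapped onto its reduction.

\section{Notation}

We write $\mathcal{O}_F$ for the ring of integers of $F$, $\varpi$ for a uniformizer and $q$ for the size of the residue field. We write $|\cdot|_\ell$ for the absolute value of $\Ql$ and $\mm$ for the maximal ideal of $\Zl$. A bar denotes reduction modulo $\mm$. A square root of $q$ in $\Zl$ is fixed.

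All representations are smooth. We write $\rho_1\times\cdots\times\rho_r$ for normalized induction from a block upper triangular parabolic subgroup, and $\nu$ for the absolute value of the determinant. An irreducible representation is \emph{cuspidal} (resp.\ \emph{supercuspidal}) if it is not a subrepresentation (resp.\ subquotient) of any $\rho_1\times\cdots\times\rho_r$ with $r\geq2$ and the $\rho_i$ irreducible. Over $\Ql$ the two notions agree.

An admissible $\Ql$-representation $\tau$ is \emph{integral} if it has a stable $\Zl$-lattice $L$. When $\tau$ has finite length, so does $L\otimes\Fl$, and its semisimplification $r_\ell(\tau)$ is independent of $L$ \cite[II.5.11]{Vig96}.

For an integer $m\geq1$ we put $\GG=G/\varpi^{m\mathbf{Z}}$, and we regard representations of $\GG$ as representations of $G$. The letter $K$ always denotes a principal congruence subgroup $1+\varpi^iM_n(\mathcal{O}_F)$ with $i\geq1$, or its isomorphic image in $\GG$. For a commutative ring $R$, let $\HH_R$ be the Hecke algebra of compactly supported $K$-bi-invariant functions $\GG\to R$. It acts on the $K$-fixed vectors of a representation of $\GG$ by
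\[
    f\cdot v=\sum_{x\in\GG/K}f(x)\,xv.
\]
For a subgroup $S$ of $\GG$, let $C^\infty(S\backslash\GG,R)$ be the space of functions $S\backslash\GG\to R$ which are right invariant under some open subgroup. The group $\GG$ acts on it by right translation.

\section{Lifts of supercuspidal representations of \texorpdfstring{$\GL_n$}{GLn}}

\subsection{Representations of \texorpdfstring{$\GL_n$}{GLn} and their reduction modulo \texorpdfstring{$\ell$}{l}}

We use the following standard facts, none of which depends on the theory of simple types. In (F1) and (F2) the coefficient field $R$ is $\Fl$ or $\Ql$. Results stated over $\mathbf{C}$ in the references are transported by a field isomorphism $\mathbf{C}\simeq\Ql$.

\begin{enumerate}
    \item[(F1)] An irreducible representation of $G$ is admissible, has a central character, and embeds in some $\rho_1\times\cdots\times\rho_r$ with the $\rho_i$ cuspidal. The matrix coefficients of a cuspidal representation have compact support modulo the center \cite[II.2]{Vig96}.

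    \item[(F2)] The functor $V\mapsto V^K$ is exact. It induces a bijection from the irreducible representations of $\GG$ with non-zero $K$-fixed vectors to the simple $\HH_R$-modules, and every simple subquotient of $V^K$ comes from an irreducible subquotient of $V$ \cite[I.6.3]{Vig96}.

    \item[(F3)] Subquotients of integral representations are integral. The map $r_\ell$ is additive and commutes with parabolic induction. If $L$ is a stable lattice in an integral representation, then $L^K$ is free of finite rank and $L^K\otimes\Fl=(L\otimes\Fl)^K$. See \cite[I.9, II.4.14]{Vig96} and \cite[\S1.2]{MS14}.

    \item[(F4)] A cuspidal $\Ql$-representation of $G$ whose central character has values in $\Zl^\times$ is integral, and its reduction is irreducible \cite[II.4.12, III.1.1]{Vig96}.

    \item[(F5)] For cuspidal $\Ql$-representations $\rho$ and $\rho'$ of general linear groups, one has $\rho\times\rho'\simeq\rho'\times\rho$ unless $\rho'\simeq\rho\nu^{\pm1}$ \cite[1.9, 1.11]{Zel80}.

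    \item[(F6)] Only finitely many cuspidal $\Ql$-representations $\rho$ of $\GG$ have $\rho^K\neq0$. For each of them, every $\Ql$-representation $V$ of $\GG$ splits as $V_\rho\oplus V'$, where $V_\rho$ is a direct sum of copies of $\rho$ and $V'$ has no subquotient isomorphic to $\rho$. There is an element $e_\rho\in\HH_{\Ql}$, independent of $V$, which acts on $V^K$ as the projection onto $V_\rho^K$. See \cite[\S\S2--4]{BZ76} or \cite[\S I.5, \S II.1.4]{Ber92}.
\end{enumerate}

\bigskip

The first lemma is the only place where supercuspidality, rather than cuspidality, is used. It is well known, and follows quickly from \cite[Prop.~6.7]{Dat05}. We include a direct proof.

\begin{lem}
    \label{lemReduction}
    Let $\tau$ be an irreducible integral $\Ql$-representation of $G$. If $r_\ell(\tau)$ contains a supercuspidal representation $\pi$, then $\tau$ is cuspidal and $r_\ell(\tau)=\pi$.
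\end{lem}

\begin{proof}
    Embed $\tau$ in $\rho_1\times\cdots\times\rho_r$, with $\rho_i$ a cuspidal representation of $\GL_{n_i}(F)$. Let $a_i$ be the scalar by which $\varpi$ acts on $\rho_i$, and put $s_i=|a_i|_\ell^{1/n_i}$. As $|q|_\ell=1$, twisting $\rho_i$ by $\nu^{\pm1}$ does not change $s_i$. By (F5) we may therefore reorder the $\rho_i$ so that $s_1\geq\cdots\geq s_r$.

    We claim that $s_1\leq1$. Choose $K$ so that $f(1)\neq0$ for some function $f\in\tau^K$. Let $z=\diag(\varpi1_{n_1},1_{n-n_1})$, and let $N$ be the unipotent radical of the inducing parabolic subgroup. The Iwahori factorization of $K$ gives $KzK=(K\cap N)zK$. Hence the operator $T_z=\sum_{x\in KzK/K}\tau(x)$ satisfies
    \[
        (T_zf)(1)=c\,a_1f(1)\qquad\text{for all }f\in\tau^K,
    \]
    where $c$ is a power of $q^{1/2}$ coming from the number of cosets and the modulus character. So $ca_1$ is an eigenvalue of $T_z$ on $\tau^K$. Since $T_z$ preserves a lattice in $\tau^K$, we get $ca_1\in\Zl$, which proves the claim.

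    The product $a_1\cdots a_r$ is the scalar by which $\varpi$ acts on $\tau$, so it is a unit. Thus all the $s_i$ are equal to $1$. By (F4) each $\rho_i$ is integral with irreducible reduction, and by (F3) $\pi$ is a subquotient of $r_\ell(\rho_1)\times\cdots\times r_\ell(\rho_r)$. As $\pi$ is supercuspidal, $r=1$. Hence $\tau=\rho_1$ and $r_\ell(\tau)=\pi$.
\end{proof}

The second lemma is classical (see Borel and Harder \cite{BH78}). We recall the construction, to make clear that it covers every $F$.

\begin{lem}
    \label{lemGamma}
    For every compact subset $\Omega$ of $\GG$, there is a discrete cocompact subgroup $\Gamma$ of $\GG$ with $\Gamma\cap\Omega\subset\{1\}$.
\end{lem}

\begin{proof}
    The group $\SL_n(F)$ is a closed cocompact subgroup of $\GG$, so it suffices to treat $\SL_n(F)$. There are a global field $k$, a place $v$ with $k_v\simeq F$, and an anisotropic semisimple $k$-group $\mathbf{S}$ with $\mathbf{S}(k_v)\simeq\SL_n(F)$ which is compact at all archimedean places. In characteristic $p$, take $k=\mathbf{F}_q(t)$ and $\mathbf{S}=\SL_1(D)$, where $D$ is a central division algebra of degree $n$ split at $v$. In characteristic $0$, take $k$ totally real, and take the special unitary group of $\sum_{i=1}^n x_ix_i^{\sigma}$, where $\sigma$ is the conjugation of a totally imaginary quadratic extension of $k$ in which $v$ splits.

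    Since $\mathbf{S}$ is anisotropic, $\mathbf{S}(k)$ is discrete and cocompact in the adelic group $\mathbf{S}(\mathbf{A})$ \cite[\S I.3.2]{Mar91}. So for any compact open subgroup $U$ of the adelic points away from $v$, the group $\Gamma=\mathbf{S}(k)\cap U$ is discrete and cocompact in $\mathbf{S}(k_v)$. The set $\Gamma\cap\Omega$ is finite, and we remove its non-trivial elements by shrinking $U$.
\end{proof}

\subsection{Integrality of the idempotent}
\label{secIdem}

Let $\pi$ be a supercuspidal $\Fl$-representation of $G$. Every element of $\Fl^\times$ has finite order, so we can choose $m$ such that $\pi$ is a representation of $\GG$. Let $K$ be such that $\pi^K\neq0$.

Denote by $\LL$ the set of isomorphism classes of $\Ql$-lifts of $\pi$ which factor through $\GG$. These lifts are cuspidal by Lemma \ref{lemReduction}, and they have non-zero $K$-fixed vectors by (F3). Hence $\LL$ is finite by (F6). We do not assume that it is non-empty. Put
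\[
    e=\sum_{\rho\in\LL}e_\rho\in\HH_{\Ql}.
\]

\begin{prop}
    \label{propIdem}
    The function $e$ lies in $\HH_{\Zl}$, and $\bar e$ acts as the identity on $\pi^K$.
\end{prop}

\begin{proof}
    Pick a vector $v\in\pi^K$ and a smooth linear form $\xi$ on $\pi$ with $\xi(v)=1$. Choose a compact subset $C=C^{-1}$ of $\GG$ containing $K$, the support of $e$, and the support of the coefficient $g\mapsto\xi(\pi(g)v)$. By Lemma \ref{lemGamma}, there is a discrete cocompact subgroup $\Gamma$ of $\GG$ with $\Gamma\cap CC=\{1\}$. For a ring $R$, let
    \[
        A_R=C^\infty(\Gamma\backslash\GG,R)^K.
    \]
    This $\HH_R$-module is free over $R$, with basis the characteristic functions of the finitely many double cosets $\Gamma gK$.

    \medskip

    \emph{Step 1: the module $\pi^K$ embeds in $A_{\Fl}$.} Send a vector $w$ of $\pi$ to the Poincar\'e series
    \[
        g\longmapsto\sum_{\gamma\in\Gamma}\xi(\pi(\gamma g)w).
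    \]
    The sum is finite by (F1), and we obtain a $\GG$-map $\pi\to C^\infty(\Gamma\backslash\GG,\Fl)$. For $w=v$ and $g=1$, only $\gamma=1$ contributes and the sum is $1$. So the map is non-zero, hence injective.

    \medskip

    \emph{Step 2: there is $T\in\HH_{\Zl}$ such that $\overline{T}$ is the identity on $\pi^K$ and $T^{\ell^j}\to e$ in $\End(A_{\Ql})$ as $j\to\infty$.} The representation $C^\infty(\Gamma\backslash\GG,\Ql)$ is admissible, and the $\Zl$-valued functions form a stable lattice in it. By (F2) and (F3), the composition factors of $A_{\Ql}$ are therefore of the form $\tau^K$, with $\tau$ irreducible and integral. By (F6) we have a decomposition of $\HH_{\Ql}$-modules
    \[
        A_{\Ql}=eA_{\Ql}\oplus(1-e)A_{\Ql}.
    \]
    For the factors of the first summand, $\tau\in\LL$ and $r_\ell(\tau)=\pi$. For the factors of the second, $\tau\notin\LL$, so $r_\ell(\tau)$ does not contain $\pi$ by Lemma \ref{lemReduction}.

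    The modules $r_\ell(\tau)^K$ coming from the second summand thus involve finitely many simple $\HH_{\Fl}$-modules, all different from $\pi^K$ by (F2). By the Chinese remainder theorem, some element of $\HH_{\Fl}$ kills these simple modules and is the identity on $\pi^K$. Lift it to $T\in\HH_{\Zl}$.

    By (F3), the characteristic polynomial of $T$ on $\tau^K$ has coefficients in $\Zl$ and reduces to that of $\overline{T}$ on $r_\ell(\tau)^K$. Hence the eigenvalues of $T$ lie in $1+\mm$ on $eA_{\Ql}$, and in $\mm$ on $(1-e)A_{\Ql}$. Now $u^{\ell^j}$ tends to $1$ for $u\in1+\mm$ and to $0$ for $u\in\mm$, while $\binom{\ell^j}{i}$ tends to $0$ for each $i\geq1$. Applying the binomial formula to each Jordan block of $T$, we get $T^{\ell^j}\to e$.

    \medskip

    \emph{Step 3: conclusion.} In the basis of characteristic functions, the matrices of the $T^{\ell^j}$ have entries in $\Zl$. So does their limit, that is, $e$ preserves $A_{\Zl}$. Let $\delta\in A_{\Zl}$ be the characteristic function of $\Gamma K$. Since $\Gamma\cap K=\{1\}$, we have for $x\in C$
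    \[
        (e\cdot\delta)(x^{-1})=\sum_{y\in\GG/K}e(y)\,\delta(x^{-1}y)=\sum_{\gamma\in\Gamma}e(x\gamma)=e(x).
    \]
    The last equality holds because $e(x\gamma)\neq0$ forces $\gamma\in CC$. Thus $e$ takes values in $\Zl$ on $C$, and it vanishes outside $C$. This proves that $e\in\HH_{\Zl}$.

    For $j$ large, the matrices of $e$ and $T^{\ell^j}$ are congruent modulo $\mm$. So $\bar e$ and $\overline{T}{}^{\ell^j}$ agree on $A_{\Fl}$, and by Step 1 they agree on $\pi^K$. There $\overline{T}$ is the identity.
\end{proof}

\subsection{Lifting of invariant linear forms}

It remains to apply $e$ to a function on $H\backslash G$.

\begin{thm}
    \label{thmLift}
    For any closed subgroup $H$ of $\GL_n(F)$, every $H$-distinguished supercuspidal $\Fl$-representation $\pi$ of $\GL_n(F)$ has a $\Ql$-lift which is supercuspidal and $H$-distinguished.
\end{thm}

\begin{proof}
    Let $\lambda$ be a non-zero $H$-invariant linear form on $\pi$. Choose $v$ with $\lambda(v)\neq0$, and then $K$ fixing $v$. Define $\GG$, $\LL$ and $e$ as in Section \ref{secIdem}, and let $H'$ be the image of $H$ in $\GG$. Take any set-theoretic section $s:\Fl\to\Zl$ of the reduction map, and put
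    \[
        \phi(g)=s\bigl(\lambda(\pi(g)v)\bigr).
    \]
    Then $\phi$ is a $K$-fixed vector of $X=C^\infty(H'\backslash\GG,\Ql)$. By Proposition \ref{propIdem}, the number $(e\cdot\phi)(1)=\sum_{x\in\GG/K}e(x)\phi(x)$ lies in $\Zl$, and its reduction is
    \[
        \sum_{x\in\GG/K}\bar e(x)\,\lambda(\pi(x)v)=\lambda(\bar e\cdot v)=\lambda(v)\neq0.
    \]
    Hence $e_\rho\cdot\phi\neq0$ for some $\rho\in\LL$, and by (F6) this $\rho$ embeds in $X$. Evaluation at $1$ is an $H$-invariant linear form on $X$, and it is non-zero on every non-zero subrepresentation. So $\rho$ is an $H$-distinguished lift of $\pi$. It is cuspidal, hence supercuspidal since its coefficient field has characteristic zero.
\end{proof}

\begin{rem}
    \begin{enumerate}
        \item Suppose instead that $\lambda$ transforms under $H$ by an $\Fl$-character $\chi$. If $s$ is the Teichm\"uller section, which is multiplicative, then $\phi$ transforms on the left by $s\circ\chi$. The same argument gives a lift of $\pi$ with a non-zero linear form transforming by $s\circ\chi$.
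        \item The word ``supercuspidal'' cannot be replaced by ``cuspidal'' in Theorem \ref{thmLift}. There are counterexamples with $n=2$ and $\ell=2$ in \cite[Rem.~6.4]{KMS25}.
    \end{enumerate}
\end{rem}

\end{document}
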